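\documentclass{amsart}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}

\begin{document}
\title{The critical window for Property B in random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s' upper bound for Property B is obtained by placing random edges of size $k$ on $n$ vertices until no proper two coloring is left.
Duraj, Kozik and Shabanov found the number $T$ of edges that this takes, up to a factor $1+o(1)$, for $n$ superlinear and subexponential in $k$.
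We determine the limiting distribution of $T$, with an explicit centering, for even $n$ in the whole range $2k\leq n=O(16^k/k^2)$.
The limit is the Gumbel law when $n=o(16^k/k^2)$, and this condition cannot be relaxed: for $n$ of order $16^k/k^2$ the vertex degrees contribute an independent Gaussian term.
The analogous Gumbel law for random $k$-SAT was known for $n=o(2^k)$, where solutions are isolated.
We go beyond that point by counting clusters of colorings.
\end{abstract}

\maketitle

\section{Introduction}

A $k$-graph (a $k$-uniform hypergraph) has Property B if its vertices can be two colored so that no edge is monochromatic.
Let $m(k)$ be the least size of a $k$-graph without this property.
Radhakrishnan and Srinivasan \cite{RS00} and Erd\H{o}s \cite{Erd64} proved, respectively, the two bounds in
\[
  \Omega\bigl(2^k\sqrt{k/\ln k}\bigr)\leq m(k)\leq (1+o(1))\frac{e\ln 2}{4}k^22^k .
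\]
Erd\H{o}s used random edges on about $k^2/2$ vertices.
Duraj, Kozik and Shabanov \cite{DKS} showed that his analysis of this construction is asymptotically exact.
Let $p$ be the probability that a random edge is monochromatic in an equitable coloring of $n$ vertices.
Their main theorem says that, if $n/k\to\infty$ and $\ln n=o(k)$, then two colorability is lost at $(1+o(1))\,n\ln 2/p$ edges.
Our aim is to locate the transition to within its own width and to find its shape, also for exponentially many vertices.

Most of the related work concerns fixed $k$ and $n\to\infty$.
There the critical number of edges per vertex is $2^{k-1}\ln2-O(1)$, by Achlioptas and Moore \cite{AM02}; see \cite{CZ12} for a better error term and \cite{RK26} for non-uniform hypergraphs.
For the signed version of the problem, $k$-NAESAT, Coja-Oghlan and Panagiotou \cite{CP12} obtained the value
\begin{equation}\label{eq:nae}
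  2^{k-1}\ln 2-\tfrac{\ln 2}{2}-\tfrac14+o_k(1).
\end{equation}
Following the proof of the satisfiability conjecture by Carenini \cite{Car26}, Zakharov \cite{Zak26} showed that the critical density for two colorability converges for every $k\geq3$ and is at most \eqref{eq:nae}.
For $k$-SAT, the hitting time of unsatisfiability is now known to have variance $\Theta_k(n)$ \cite{Wil02,OAI26}.
These results do not identify a limiting distribution.

The closest results for growing $k$ concern $k$-SAT.
For $n=o(2^k)$, Frieze and Wormald \cite{FW05} proved that the window contains $O(2^k)$ clauses, and Coja-Oghlan and Frieze \cite{CF08} found a limit law of Gumbel type.
Poisson limits for the number of solutions are studied further by Liu and Zhao \cite{LZ26}.
For $n\leq(4-\delta)^k$, Liu, Gao and Xu \cite{LGX12} located the threshold to within $o(2^k\sqrt n)$ clauses.

The restriction $n=o(2^k)$ reflects a change in the problem.
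Near the threshold, about $n2^{-k}$ vertices of a planted proper coloring can be recolored individually.
Once this number is large, colorings disappear in large clusters, and their expected number no longer locates the window.
We show that the Gumbel law nevertheless persists until $n$ reaches the order $16^k/k^2$, and we describe how it breaks down there.

\section{Main results}

Asymptotic statements refer to $k\to\infty$, and a.a.s.\ means with probability $1-o(1)$.
As in \cite{DKS}, the size $n=n(k)\geq 2k$ of the vertex set $V$ is even.
Let $e_1,e_2,\dots$ be independent uniform $k$-subsets of $V$, and let $H_m$ have the edges $e_1,\dots,e_m$. Put
\[
  T=\min\{m: H_m\text{ is not two colorable}\},\qquad
  p=2\binom{n/2}{k}\Big/\binom nk,\qquad \eps=2^{-k},\qquad \eta=2^{-k/5}.
\]
We have $4^{-k}\leq p\leq2\eps$ and $p\geq 2\eps(1-k^2/n)$.
The symbol $\Ot(x)$ denotes a quantity of absolute value at most $k^{O(1)}x$.

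If $n\geq17k$ and $m=O(n/p)$, then $m^2=o\bigl((n/k)^k\bigr)$, so the edges of $H_m$ are a.a.s.\ distinct.
Hence, for $n\geq 17k$, our results apply equally to the model $H_k(n,m)$ with $m$ distinct edges used in \cite{DKS}.

\subsection{Limit law for two colorability}

The center of the window involves a number $r_k$ that depends only on $k$.
Let $h(x)=-x\ln x-(1-x)\ln(1-x)$. For $|r-\ln2|\leq1/k$ and $0\leq x\leq\eta$ define
\begin{gather*}
  B=(1-x)^k+2kx(1-x)^{k-1},\qquad \lambda=\frac{rk(1-x)^{k-1}}{1-2\eps B},\\
  f(r,x)=(1-x)\ln(2-2e^{-\lambda})+\frac{r}{2\eps}\ln(1-2\eps B)-\frac{\eps}{r}\Bigl(\frac{(1-x)\lambda}{e^\lambda-1}\Bigr)^2,\\
  \Sigma(r)=\max_{0\leq x\leq\eta}\bigl(h(x)+f(r,x)\bigr).
\end{gather*}
Differentiation gives
\begin{equation}\label{eq:f}
  \partial_xf=-\ln2-rk+\Ot(x+\eps),\qquad \partial_x^2f=\Ot(1),\qquad \partial_rf=-1+\Ot(x+\eps).
\end{equation}
So for large $k$ the function $h+f$ is strictly concave in $x$, and its maximum is at an interior point $x_*=(\frac12+\Ot(\eps))e^{-rk}$.
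It follows that $\Sigma'(r)=-1+\Ot(\eps)$ and $\Sigma(r)=\ln2-r-r\eps-\frac12e^{-rk}+\Ot(\eps^2)$.
We let $r_k$ be the unique zero of $\Sigma$, so that
\[
  r_k=\ln2-\bigl(\ln2+\tfrac12\bigr)2^{-k}+\Ot(4^{-k}).
\]
Finally, put
\[
  \vartheta=\sum_{j\in\mathbb Z}2^{-2k^2j^2/n},\qquad L=r_kn+\ln\frac{\vartheta}{\sqrt{2\pi n}} .
\]

\begin{theorem}\label{thm:main}
Let $n\geq2k$ be even and suppose that $\frac12(\ln2)^2k^2n\,16^{-k}\to\sigma^2$, where $0\leq\sigma<\infty$. Then
\[
  pT-L\ \longrightarrow\ G+\sigma Z-\sigma^2/2
\]
in distribution, where $\Pr[G\leq x]=\exp(-e^{-x})$ and $Z$ is an independent standard normal variable.
In particular, if $n=o(16^k/k^2)$, then for every fixed real $x$
\[
  \Pr\bigl[H_{\lfloor (L+x)/p\rfloor}\text{ is two colorable}\bigr]\longrightarrow 1-\exp(-e^{-x}).
\]
\end{theorem}

Compared with \cite[Theorem 1]{DKS}, the uncertainty drops from $o(n/p)$ edges to the true order $1/p$, and $n$ may be exponential in $k$.
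For Erd\H{o}s' choice $n=k^2/2$ we get $L=\frac{\ln2}2k^2-\ln k+\ln(\vartheta/\sqrt\pi)+o(1)$, with $\vartheta=\sum_j16^{-j^2}=1.125\ldots$
When $n/(k^22^k)\to\infty$ in the range of the theorem, $T/n$ is a.a.s.\ given by \eqref{eq:nae}.

We apply the second moment method to \emph{covers}, which are partial colorings that represent clusters.
Covers come from the study of survey propagation \cite{BZ04,MMW07}, and their moments were used to locate thresholds for fixed $k$ in \cite{CP16,DSS16}.
Here the moments are needed up to a factor $1+o(1)$, with $k$ growing and without conditioning on the degrees.
The second moment exceeds the square of the first by a factor $e^{\sigma^2}$, and we show that one statistic of the degree sequence accounts for all of it.
This last step follows the idea of small subgraph conditioning \cite{RW92,Jan95}.

\subsection{Sharp threshold for any number of vertices}

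We do not obtain a limit law when $n$ is much larger than $16^k/k^2$.
The first order statement, however, needs no upper bound on $n$.
It follows from a short variation of the arguments of \cite{AM02,DKS}.

\begin{theorem}\label{thm:all}
For every even $n=n(k)\geq2k$ we have $pT/n\to\ln2$ in probability.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}

The two colors are $+$ and $-$.
A \emph{pattern} is a map $\zeta:V\to\{+,-,*\}$. Vertices mapped to $*$ are \emph{stars}, and the others are \emph{colored}.
Swapping the colors gives the pattern $-\zeta$.
A coloring \emph{extends} $\zeta$ if it agrees with $\zeta$ on the colored vertices.
We write $\Mon(\zeta)$ for the event that a uniform $k$-set is entirely $+$ or entirely $-$ in $\zeta$.

We stop the process shortly before the window. Fix $A>0$, and for the rest of this section let
\[
  m=\lfloor(L-A)/p\rfloor .
\]

\begin{prop}\label{prop:structure}
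There are a family $\G=-\G$ of patterns and a real random variable $\xi$, both determined by $H_m$, with the following properties, where $N=|\G|/2$.
\begin{enumerate}[label=(\roman*)]
\item A.a.s.\ every proper coloring extends a member of $\G$, and every member of $\G$ extends to a proper coloring.
\item A.a.s.\ the following holds uniformly over $\zeta,\zeta'\in\G$ and their extensions $\chi,\chi'$. We have $\Pr[\Mon(\zeta)]\sim\Pr[\Mon(\chi)]\sim p$, and if $\zeta'\neq\pm\zeta$ then $\Pr[\Mon(\chi)\cap\Mon(\chi')]=o(p)$.
\item $\E N\to e^A$ and $\E[N(N-1)]\leq e^{2A+\sigma^2}+o(1)$.
\item If $\sigma>0$, then $\E\Gamma(\xi)\to\E\Gamma(Z)$ and $\E[N\Gamma(\xi)]\to e^A\,\E\Gamma(Z+\sigma)$ for all bounded continuous $\Gamma$.
\end{enumerate}
\end{prop}

Let us first deduce the theorem.
Fix $x>-A$ and condition on an $H_m$ that satisfies (i) and (ii) and has $N$ bounded; note that $N$ is tight by (iii).
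Choose representatives $\zeta_1,\dots,\zeta_N$ of the pairs $\pm\zeta$, with proper extensions $\chi_1,\dots,\chi_N$.
Now add edges until there are $\lfloor(L+x)/p\rfloor$ of them.
To destroy two colorability it is sufficient that the new edges hit every $\Mon(\zeta_i)$, and necessary that they hit every $\Mon(\chi_i)$.
In either family, any $l$ given events are all missed with probability $e^{-l(A+x)}+o(1)$, by (ii).
Inclusion--exclusion yields
\begin{equation}\label{eq:sprinkle}
  \Pr[pT-L\leq x]=\E\bigl[(1-e^{-A-x})^N\bigr]+o(1).
\end{equation}

Let $W(z)=e^{\sigma z-\sigma^2/2}$ and $W_K=\min(W,K)$ for $K\geq1$. If $\sigma=0$, both functions equal $1$.
We have $\E W(Z)^2=e^{\sigma^2}$ and $\E W_K(Z+\sigma)=\E[W(Z)W_K(Z)]$. Expanding the square and using (iii) and (iv), we get
\[
  \limsup_{k\to\infty}\E\bigl(e^{-A}N-W_K(\xi)\bigr)^2\leq e^{-A}+\E\bigl(W(Z)-W_K(Z)\bigr)^2 .
\]
For large $A$ the functions $w\mapsto(1-e^{-A-x})^{we^A}$ are uniformly Lipschitz on $[0,\infty)$, and they tend to $\exp(-we^{-x})$.
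Letting first $k$, then $K$ and then $A$ tend to infinity in \eqref{eq:sprinkle}, we obtain
\[
  \Pr[pT-L\leq x]\to\E\exp\bigl(-e^{-x+\sigma Z-\sigma^2/2}\bigr),
\]
which is Theorem \ref{thm:main}.

It remains to prove Proposition \ref{prop:structure}.
By passing to subsequences we may treat the cases $n\leq2^{k/2}$ and $n>2^{k/2}$ separately.

\subsection{At most $2^{k/2}$ vertices}

In this case $\sigma=0$, $mp^2=o(1)$, $mp\sim n\ln2$ and $\binom n{n/2}e^{-mp}\vartheta\to2e^A$.
Call a coloring with classes of sizes $n/2\pm j$ \emph{balanced} if $|j|\leq\sqrt n\,k^{-3/4}$. This implies $kj/n=o(1)$.
Let $\G$ be the family of balanced proper colorings.

Let $p_j$ be the value of $\Pr[\Mon(\chi)]$ for class sizes $n/2\pm j$.
The second difference of $\binom nkp_j$ at $j$ is $\binom{n/2-1+j}{k-2}+\binom{n/2-1-j}{k-2}$.
By convexity it is smallest at $j=0$, and in the balanced range it is asymptotic to its value there. Hence
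\begin{equation}\label{eq:pj}
  p_j\geq p\bigl(1+2k(k-1)j^2/n^2\bigr)
\end{equation}
for all $j$, and $p_j=p\bigl(1+(2+o(1))k^2j^2/n^2\bigr)$ in the balanced range.
The expected number of proper colorings with a given $j$, divided by $\binom n{n/2}e^{-mp}$, is therefore always at most $2^{-k^2j^2/n}$. In the balanced range it is $(1+o(1))2^{-(2+o(1))k^2j^2/n}$.

Uniformly in $a>0$, the sum $S(a)=\sum_j2^{-aj^2}$ has order $1+a^{-1/2}$, and $aS'(a)=O(S(a))$.
So multiplying $a$ by $1+o(1)$ multiplies $S(a)$ by $1+o(1)$.
The unbalanced terms contribute at most $2^{-\sqrt k/2}S(k^2/(2n))=o(\vartheta)$.
This proves (i) and $\E N\to e^A$.

Now let $\chi,\chi'$ be balanced colorings at Hamming distance $d=\delta n$, where $1\leq d\leq n/2$.
Let $\delta_1,\delta_2$ be the fractions of the two classes of $\chi'$ on which $\chi$ differs from $\chi'$.
Then $\delta_1+\delta_2\sim2\delta$ and $\delta_i=\delta+o(1/k)$.
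A random $k$-subset of the $i$-th class is monochromatic in $\chi$ with probability at most $(1-\delta_i)^k+\delta_i^k$.
So, given that $\chi$ is proper, $\chi'$ is proper with probability at most $e^{-mq}$, where
\[
  q=\Pr[\Mon(\chi')\setminus\Mon(\chi)]\geq\bigl(\tfrac12-o(1)\bigr)p\sum_{i=1,2}\bigl(1-(1-\delta_i)^k-\delta_i^k\bigr).
\]
There are three ranges to consider.
\begin{itemize}
\item If $\delta\leq k^{-3/2}$, then $e^{-mq}\leq2^{-(1-o(1))kd}$ and $\binom nd\leq2^{kd/2}$.
\item If $k^{-3/2}<\delta\leq k^{-1/2}$, then $mq=\Omega(d\sqrt k)$ and $\binom nd\leq(ek^{3/2})^d$.
\item If $k^{-1/2}<\delta\leq1/3$, then $e^{-mq}\leq2^{-(1-o(1))n}$ and $\binom nd\leq2^{0.92n}$.
\end{itemize}
Thus $\sum_{1\leq d\leq n/3}\binom nde^{-mq}=o(1)$, and the expected number of such pairs in $\G$ is $o(1)$.
For $1/3<\delta\leq1/2$ we have $\Pr[\Mon(\chi)\cap\Mon(\chi')]=O(p(2/3)^k)=o(1/m)$.
The probability that both colorings are proper is then asymptotic to the product of the two probabilities.
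Distances above $n/2$ are handled by passing to $-\chi'$. This proves (ii) and (iii).

\subsection{Collecting coupons}

For the rest of the proof $n>2^{k/2}$. We write $r=mp/n$ and $\mu=rk$, and we will often use that
\begin{equation}\label{eq:scales}
  r=\ln2+\Ot(\eps+1/n),\qquad m=\Theta(n/\eps),\qquad n\eps^2\mu^2p^2\to8\sigma^2,\qquad \Ot(n\eps^5)=o(1).
\end{equation}
Both moments will be derived from the following estimate.
Its proof combines an induction in the style of Dobrushin \cite{Dob96} with analytic depoissonization \cite{JS98}.

\begin{prop}\label{prop:coupon}
Consider at most $2n$ coupons and $m$ independent, identically distributed trials, each of which yields at most two coupons.
Suppose that a trial yields $u$ with probability $\mu_u/m$, and both of two distinct coupons $u,v$ with probability $J_{uv}/m$.
Assume that $\mu_u=k\ln2+o(1)$ and $\sum_vJ_{uv}=\Ot(\eps)$ uniformly in $u$, and put $y_u=1/(e^{\mu_u}-1)$.
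Then the probability $P$ of collecting all coupons satisfies
\[
  \ln P=\sum_u\ln(1-e^{-\mu_u})+\sum_{\{u,v\}}y_uy_v(e^{J_{uv}}-1)-\frac1{2m}\Bigl(\sum_u\mu_uy_u\Bigr)^2+o(1).
\]
\end{prop}

\begin{proof}
For a set $U$ of coupons let $q_U=\sum_{u\in U}\mu_u-\sum_{\{u,v\}\subseteq U}J_{uv}$, and let $\Xi(z)=\sum_U(-1)^{|U|}e^{-zq_U}$.
By inclusion--exclusion,
\begin{equation}\label{eq:coef}
  P=\sum_U(-1)^{|U|}(1-q_U/m)^m=\frac{m!}{m^m}\,[z^m]\,e^{mz}\,\Xi(z).
\end{equation}

We first estimate $\Xi(z)$ for complex $z$ with $|z-1|\leq1/k$. For a set $S$ of coupons put
\[
  \Xi_S(w)=\sum_{U\subseteq S}\prod_{u\in U}w_u\prod_{\{u,v\}\subseteq U}e^{zJ_{uv}},\qquad
  \mathcal D_S=\Bigl\{w\in\mathbb C^S:|w_u|\leq3\eps\exp\Bigl(2\sum_{v\notin S}J_{uv}\Bigr)\Bigr\}.
\]
We claim that $\Xi_S\neq0$ and $|\partial_u\ln\Xi_S|\leq2$ on $\mathcal D_S$ for all $u\in S$. We use induction on $|S|$, the empty set being trivial.
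Take any $v\in S$, and let $S'=S\setminus\{v\}$ and $w'_u=w_ue^{zJ_{uv}}$ for $u\in S'$.
Both $w'$ and the restriction of $w$ lie in the convex set $\mathcal D_{S'}$, at $\ell_1$-distance $\Ot(\eps^2)$.
So the induction hypothesis gives
\[
  \Xi_S(w)=\Xi_{S'}(w)(1+w_vR),\qquad\text{where}\quad R=\Xi_{S'}(w')/\Xi_{S'}(w)=1+\Ot(\eps^2).
\]
Hence $\Xi_S\neq0$ and
\[
  \partial_v\ln\Xi_S=\frac R{1+w_vR}=\frac1{1+w_v}+\Ot(\eps^2).
\]
This proves the claim, and shows that the last estimate holds uniformly for all $S$ and $v$.
We integrate it, for the set $S'$, along the segment from $w$ to $w'$, and get
\[
  R=1+\sum_{u\in S'}\frac{w_u(e^{zJ_{uv}}-1)}{1+w_u}+\Ot(\eps^4).
\]
Now take $w_u=-e^{-z\mu_u}$, so that $|w_u|\leq3\eps$. Add the coupons one at a time and sum the values $\ln(1+w_vR)$.
This gives $\Xi=e^g$, where $g$ is analytic, real for real $z$, and
\begin{equation}\label{eq:g}
  g(z)=\sum_u\ln(1-e^{-z\mu_u})+\sum_{\{u,v\}}\frac{e^{zJ_{uv}}-1}{(e^{z\mu_u}-1)(e^{z\mu_v}-1)}+\Ot(n\eps^5).
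\end{equation}
The two sums are $\Ot(n\eps)$ and $\Ot(n\eps^3)$.
By Cauchy's estimates, $g'$ and $g''$ are $\Ot(n\eps)$ for $|z-1|\leq1/(2k)$, and $g'(1)=\sum_u\mu_uy_u+\Ot(n\eps^3)$.

There is a real $t=1+\Ot(\eps^2)$ with $t(m+g'(t))=m$, and it satisfies $t=1-g'(1)/m+\Ot(\eps^4)$.
We extract the coefficient in \eqref{eq:coef} by integrating over $z=te^{i\alpha}$.
As a function of $\alpha$, the exponent $mz+g(z)-m\ln z$ has derivative zero at $\alpha=0$, and second derivative $-(1+o(1))m$ for $|\alpha|\leq1/(4k)$.
On the rest of the circle $|\Xi(z)|\leq e^{O(nk)}$ and $|e^{mz}|\leq e^{mt-\Omega(m/k^2)}$, so that part is negligible.
The Gaussian integral and Stirling's formula give
\[
  \ln P=m(t-1-\ln t)+g(t)+o(1)=g(1)-\frac{g'(1)^2}{2m}+\Ot(n\eps^5)+o(1).
\]
Replacing $g'(1)$ by $\sum_u\mu_uy_u$ costs another $\Ot(n\eps^5)$, and \eqref{eq:g} completes the proof.
\end{proof}

\subsection{Covers}

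Let $\zeta$ be a pattern.
A $k$-set is \emph{forbidden} if it is monochromatic, or if it consists of a star and $k-1$ vertices of one color.
It \emph{supports} its colored vertex $v$ if all its other vertices have the opposite color. In that case $v$ is its \emph{head}.
We call $\zeta$ a \emph{cover} if no edge of $H_m$ is forbidden and every colored vertex is supported by an edge. Let $P(\zeta)$ be the probability of this event.
A set $S$ of colored vertices is \emph{closed} if every edge with its head in $S$ contains another vertex of $S$.

Let $\zeta$ have $s$ stars and color classes of sizes $n_\pm=(n-s)/2\pm j$.
We call it \emph{admissible} if $s\leq\eta n$ and $|j|\leq2\eta n$.
We call it \emph{typical} if $|s-nx_*|\leq k\sqrt{n\eps}$ and $|j|\leq\sqrt n$, where $x_*\sim\eps/2$ is the maximizer in $\Sigma(r)$.
Typical patterns are admissible and satisfy
\begin{equation}\label{eq:s}
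  s=(\tfrac12+o(1))n\eps+O(k^3)\qquad\text{and}\qquad s=\Ot(n\eps).
\end{equation}
For the second bound, note that $s\geq1$ forces $n\eps\geq1/(4k^2)$.

\begin{observation}\label{obs:white}
A.a.s.\ every proper coloring extends an admissible cover.
\end{observation}

\begin{proof}
By \eqref{eq:pj}, which holds for all $n$, a coloring is proper with probability at most $e^{-mp}=2^{-n}e^{\Ot(n\eps+1)}$.
At most $2^{n+1}e^{-2\eta^2n}$ colorings have $|j|>\eta n$, so a.a.s.\ none of them is proper.

Start from any other proper coloring, and turn unsupported colored vertices into stars, one at a time, for as long as possible.
This never creates a forbidden edge, so it ends in a cover.
If the process takes at least $l=\lfloor\eta n\rfloor$ steps, then its first $l$ vertices form a closed set $S$ of the original coloring.
For given $S$, the $k$-sets that meet $S$ exactly in their head have total probability at least $(1-o(1))lpk/n$.
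So the expected number of proper colorings together with such a set is at most
$e^{\Ot(n\eps+1)}(en/l)^l\eps^{(1-o(1))l}=o(1)$.
\end{proof}

For an admissible $\zeta$, let $F$ and $C_v$ be the disjoint events that a uniform $k$-set is forbidden and that it supports $v$. Put
\[
  a=1-\Pr[F],\qquad\mu_v=m\Pr[C_v]/a,\qquad y_v=1/(e^{\mu_v}-1),\qquad M=\sum_v\mu_vy_v,
\]
where $v$ runs over the colored vertices. Explicitly, for $v$ of color $\pm$,
\[
  \binom nk\Pr[F]=\sum_\pm\Bigl(\binom{n_\pm}k+s\binom{n_\pm}{k-1}\Bigr),\qquad\binom nk\Pr[C_v]=\binom{n_\mp}{k-1}.
\]
In particular $\mu_v=k\ln2+o(1)$.
We condition on having no forbidden edge and apply Proposition \ref{prop:coupon} with $J=0$. This gives
\begin{equation}\label{eq:single}
  \ln P(\zeta)=m\ln a+\sum_v\ln(1-e^{-\mu_v})-\frac{M^2}{2m}+o(1).
\end{equation}

\begin{prop}\label{prop:first}
The expected numbers of admissible covers and of typical covers both tend to $2e^A$.
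\end{prop}

\begin{proof}
Let $\Lambda(s,j)$ be the sum of the three main terms in \eqref{eq:single}.
Reading the binomial coefficients as polynomials makes it a smooth even function of $j$.
In the admissible range, $\partial_j\Pr[F]=O(kp/n)$ and $\partial_j^2\Pr[F]\sim4k^2p/n^2$. The last two terms of $\Lambda$ have second derivative $\Ot(\eps/n)$. Therefore
\[
  \Lambda(s,j)=\Lambda(s,0)-(2\ln2+o(1))k^2j^2/n .
\]
For $j=0$ and $x=s/n$ we have $\Pr[F]=p(B+\Ot(x/n))$ and $\mu_v=\lambda+\Ot(1/n)$.
Together with $p=2\eps+\Ot(\eps/n)$ and $m=rn/p$, this gives
\[
  (n-s)\ln2+\Lambda(s,0)=nf(r,s/n)+o(1).
\]
Next, $\binom{n-s}{n_+}\leq(1+o(1))2^{n-s}\sqrt{2/(\pi n)}$, with asymptotic equality for $j=o(\sqrt n)$.
We sum over $j$, recalling that $n/k^2\to\infty$. The expected number of admissible covers with $s$ stars is then
\[
  (1+o(1))\,\vartheta\sqrt{2/(\pi n)}\,\binom nse^{nf(r,s/n)},
\]
and a fraction $o(1)$ of it comes from $|j|>\sqrt n$.

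Let $X$ be binomial with parameters $n$ and $x_*$. Since $\partial_xf(r,x_*)=\ln\frac{x_*}{1-x_*}$, Taylor's formula and \eqref{eq:f} give
\[
  \binom nse^{nf(r,s/n)}=e^{n\Sigma(r)}\Pr[X=s]\exp\bigl(\Ot((s-nx_*)^2/n)\bigr).
\]
By Bernstein's inequality, $\Pr[|X-nx_*|\geq t]\leq2e^{-t^2/(2\eta n)}$ for $0\leq t\leq\eta n$.
So the last factor, evaluated at $s=X$ and restricted to $X\leq\eta n$, tends to $1$ in $L^1$.
By Chebyshev's inequality, a.a.s.\ $|X-nx_*|\leq k\sqrt{n\eps}$.
Both expectations are thus asymptotic to $\vartheta\sqrt{2/(\pi n)}\,e^{n\Sigma(r)}$.
Finally,
\[
  n\Sigma(r)=-(1+\Ot(\eps))\,n(r-r_k)=A-\ln(\vartheta/\sqrt{2\pi n})+o(1).\qedhere
\]
\end{proof}

In the \emph{planted model} we fix a typical $\zeta$ and condition on it being a cover.
All estimates for this model are uniform in $\zeta$.
We expose the edges in two stages. First we reveal the head of each edge, or the fact that it has none. Let $c_v$ be the number of edges with head $v$.
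Given the heads, the edges are independent.
An edge with head $v$ consists of $v$ and a uniform $(k-1)$-subset of the opposite class.
A headless edge is uniform outside $F\cup\bigcup_vC_v$, which is an event of probability $\Ot(\eps)$.

\begin{observation}\label{obs:poisson}
In the planted model, the law of $(c_v)$ is within total variation distance $o(1)$ of the law of independent Poisson variables, with parameters $t\mu_v$, conditioned to be positive. Here $t=1+\Ot(\eps^2)$.
\end{observation}

\begin{proof}
Take such independent variables, and an independent Poisson variable $c_0$ with mean $t(m-\sum_v\mu_v)$.
For any $t>0$, conditioning on $c_0+\sum_vc_v=m$ gives exactly the planted law.
For $|t-1|\leq1/k$ this sum has mean $tm+\Ot(n\eps)$, and we choose $t$ to make the mean equal to $m$.
The variance of $\sum_vc_v$ is $O(nk)=o(m)$, while $\E c_0\sim m$.
The planted density with respect to the product law is proportional to $\sqrt{2\pi m}\,\Pr[c_0=m-\sum_vc_v\mid(c_v)]$.
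By Stirling's formula this quantity is bounded and tends to $1$ in probability.
\end{proof}

We define $\G$ to be the family of typical covers that extend to a proper coloring and have no nonempty closed set of size at most $n/(10k)$.

\begin{observation}\label{obs:good}
In the planted model, a.a.s.\ $\zeta\in\G$.
\end{observation}

\begin{proof}
Under the product law of Observation \ref{obs:poisson} we have $\E2^{-c_v}=O(\sqrt\eps)$. So a.a.s.\ $\sum_v2^{-c_v}\leq n/k^2$, and we condition on heads for which this holds.
Let $1\leq d\leq n/(10k)$ and $x=3kd/n\leq1/2$.
A set $S$ of size $d$ is closed with probability at most $\prod_{v\in S}x^{c_v}$. Moreover $x^{c_v}\leq2x\,2^{-c_v}$, because $c_v\geq1$.
So the expected number of closed sets of size $d$ is at most $(2xn/k^2)^d/d!\leq(6e/k)^d$. The sum over $d$ is $o(1)$.

Every edge that misses one of the colors contains at least two stars. Select one pair of stars from each such edge.
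A given edge contains a given pair of stars and misses a color with probability $\Ot(\eps/n^2)$.
The expected number of cycles of length $l\geq3$ formed by the selected pairs is therefore at most $(sm\,\Ot(\eps/n^2))^l=\Ot(\eps)^l$.
So a.a.s.\ these pairs form a bipartite graph, and a two coloring of this graph extends $\zeta$ properly.
\end{proof}

By Proposition \ref{prop:first} and Observation \ref{obs:good}, we have $\E N\to e^A$, and a.a.s.\ all admissible covers belong to $\G$.
Together with Observation \ref{obs:white}, this proves (i).

\subsection{Central region}

Let $\zeta,\zeta'$ be typical patterns, and let $P(\zeta,\zeta')$ be the probability that both are covers. Primed symbols refer to $\zeta'$.
Let $\bar\zeta$ be the coloring obtained from $\zeta$ by giving all stars the color $+$. The \emph{overlap} of the pair is $\rho=\frac1n\sum_v\bar\zeta(v)\bar\zeta'(v)$.
For $\alpha,\beta\in\{+,-,*\}$, let $\nu_{\alpha\beta}$ be the fraction of vertices with $\zeta(v)=\alpha$ and $\zeta'(v)=\beta$. Denote the marginals by $\nu_\alpha$ and $\nu'_\beta$, and put
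\[
  \delta_{\alpha\beta}=\nu_{\alpha\beta}-\nu_\alpha\nu'_\beta,\qquad\Delta=n^{-1/2}+\max_{\alpha,\beta}|\delta_{\alpha\beta}|,\qquad\gamma=\eps+\Delta .
\]
The \emph{central region} consists of the pairs with $|\rho|\leq\eta$. In this region $\Delta=O(\eta)$.

\begin{observation}\label{obs:cov}
Let $\phi,\phi':\{+,-,*\}^k\to[-1,1]$ be symmetric functions that vanish unless at least $k-1$ arguments are the same color.
Let $\phi_\alpha$ be the mean of $\phi$ when one argument is $\alpha$ and the others are independent with law $(\nu_+,\nu_-,\nu_*)$. Define $\phi'_\beta$ likewise.
Then, in the central region, a uniform $k$-set $e$ satisfies
\[
  \Cov\bigl(\phi(\zeta|_e),\phi'(\zeta'|_e)\bigr)=k\sum_{\alpha,\beta}\delta_{\alpha\beta}\phi_\alpha\phi'_\beta+\Ot(\eps^2\Delta^2)=\Ot(\eps^2\Delta).
\]
\end{observation}

\begin{proof}
Order $e$ at random. Then $\E[\phi\phi']$ is a sum over $O(k^2)$ pairs of words $w,w'$.
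The probability of such a pair is a product of $k$ factors $\nu_{w_iw'_i}+O(k/n)$, at least $k-2$ of which are $1/4+O(\eta)$.
Dropping the terms $O(k/n)$, that is, sampling with replacement, changes $\E[\phi\phi']$ by $\Ot(\eps^2/n)$. The same holds for $\E\phi\cdot\E\phi'$.
After this change $\E[\phi\phi']$ is a polynomial in $(\nu_{\alpha\beta})$, and its second derivatives are $\Ot(\eps^2)$ within distance $O(\eta)$ of the point $(\nu_\alpha\nu'_\beta)$.
At that point its value is $\E\phi\cdot\E\phi'$, and its first derivatives are $k\phi_\alpha\phi'_\beta=\Ot(\eps^2)$.
Taylor's formula gives the result.
\end{proof}

\begin{prop}\label{prop:pair}
Uniformly in the central region,
\[
  \ln\frac{P(\zeta,\zeta')}{P(\zeta)P(\zeta')}=\tau n\delta_{**}+o(n\Delta^2),
\]
where $\tau\sim\mu p$ depends only on the class sizes of $\zeta$ and $\zeta'$.
\end{prop}

\begin{proof}
We write $\approx$ for equality up to $o(n\Delta^2)$.
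Since $n\Delta^2\geq1$ and $n\eps^3\Delta\leq n\eps^5+n\eps\Delta^2$, this absorbs all errors of the forms $o(1)$, $\Ot(n\eps^3\Delta)$, $\Ot(n\eps^4\gamma)$ and $\Ot(n\eps^3\gamma^2)$.
Below, $u$ runs over the colored vertices of $\zeta$, and $v$ over those of $\zeta'$.

Let $\hat a=1-\Pr[F\cup F']=aa'(1+\kappa)$. By Observation \ref{obs:cov}, $\kappa=\Cov(\one_F,\one_{F'})/(aa')=\Ot(\eps^2\Delta)$.
Condition on no edge lying in $F\cup F'$, which has probability $\hat a^m$.
We then have to collect a coupon for each $u$ and a separate coupon for each $v$. The parameters are
\[
  \hat\mu_u=\frac{\mu_u+d_u}{1+\kappa},\quad\text{where}\quad d_u=-\frac{m\,\Cov(\one_{C_u},\one_{F'})}{aa'},
\]
the symmetric quantities $\hat\mu'_v$, and $J_{uv}=m\Pr[C_u\cap C'_v]/\hat a$.
Two coupons of the same pattern never occur together.
We define $\hat y_u,\hat y'_v,\hat M,\hat M'$ from the new parameters in the same way as before.

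Given $C_u$, the rest of the edge is a uniform subset of a class of $\zeta$. On this class both colors of $\zeta'$ have frequency $1/2+\Ot(\gamma)$. Hence
\[
  \Pr[F'\mid C_u]=p\bigl(1+\one[\zeta'(u)=*]\bigr)+\Ot(\eps\gamma).
\]
Similarly, $\Pr[C'_v\mid C_u]$ is $(1+o(1))p$ if $u$ and $v$ are the same vertex, and $\Ot(\eps/n)$ otherwise.
We also have $\Pr[F']=p+\Ot(\eps\gamma)$ and $m\Pr[C_u]=\mu+\Ot(\gamma)$. Therefore
\[
  \hat\mu_u-\mu_u=d_u+\Ot(\eps^2\Delta)=-\mu p\,\one[\zeta'(u)=*]+\Ot(\eps\gamma),
\]
while $J_{uv}\sim\mu p$ for $u=v$ and $J_{uv}=\Ot(\eps/n)$ otherwise.
In particular, Proposition \ref{prop:coupon} applies.
There are $s'-n\nu_{**}$ vertices $u$ with $\zeta'(u)=*$, and $\nu_{**}\leq\Ot(\eps^2)+\Delta$. So \eqref{eq:scales} and \eqref{eq:s} give
\begin{equation}\label{eq:shifts}
  \sum_u|\hat\mu_u-\mu_u|=\Ot(n\eps\gamma),\qquad\eps\sum_u(\hat\mu_u-\mu_u)^2\approx4\sigma^2 .
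\end{equation}

We subtract \eqref{eq:single}, for $\zeta$ and for $\zeta'$, from the formula that Proposition \ref{prop:coupon} gives for $\ln P(\zeta,\zeta')$. Four kinds of terms arise.
\begin{enumerate}[label=(\alph*)]
\item The forbidden sets contribute $m\ln(1+\kappa)\approx m\kappa$.
\item The function $\ln(1-e^{-x})$ has derivative $y_u$ at $\mu_u$, and second derivative $-(1+o(1))\eps$ between $\mu_u$ and $\hat\mu_u$. By \eqref{eq:shifts},
\[
  \sum_u\bigl(\ln(1-e^{-\hat\mu_u})-\ln(1-e^{-\mu_u})\bigr)\approx\sum_uy_ud_u-2\sigma^2 .
\]
The coupons of $\zeta'$ contribute $\sum_vy'_vd'_v-2\sigma^2$ in the same way.
\item In the sum over pairs, write $e^J-1=J+(\frac12+o(1))J^2$. The quadratic part is $\frac12n\eps^2\mu^2p^2+o(1)$, coming from $u=v$.
In the linear part, replacing $\hat y,\hat y',\hat a$ by $y,y',aa'$ costs $\Ot(n\eps^4\gamma)$, by \eqref{eq:shifts}. Thus
\[
  \sum_{u,v}\hat y_u\hat y'_v(e^{J_{uv}}-1)\approx\frac m{aa'}\sum_{u,v}y_uy'_v\Pr[C_u\cap C'_v]+4\sigma^2 .
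\]
\item We have $M=\Ot(n\eps)$ and $\hat M-M=\Ot(n\eps^2\gamma)$, and likewise for $M'$. Hence
\[
  -\frac{(\hat M+\hat M')^2-M^2-M'^2}{2m}\approx-\frac{MM'}m=-\frac m{aa'}\sum_{u,v}y_uy'_v\Pr[C_u]\Pr[C'_v].
\]
\end{enumerate}
The multiples of $\sigma^2$ cancel, and the other terms add up to
\[
  \frac m{aa'}\Cov(\phi,\phi'),\qquad\text{where}\quad\phi=\one_F-\sum_uy_u\one_{C_u},\quad\phi'=\one_{F'}-\sum_vy'_v\one_{C'_v}.
\]
The value $y_u=y_\pm$ depends only on the color of $u$. So Observation \ref{obs:cov} applies, with
\[
  \phi_*=\nu_+^{k-1}+\nu_-^{k-1},\qquad
  \phi_\pm=\nu_\pm^{k-1}+(k-1)(\nu_*-y_\mp\nu_\mp)\nu_\pm^{k-2}-y_\pm\nu_\mp^{k-1}.
\]
As $\zeta$ is typical, $\phi_*-\phi_+\sim p$ and $\phi_--\phi_+=\Ot(\eps n^{-1/2})$.
The rows and columns of $(\delta_{\alpha\beta})$ sum to zero, so we may replace $\phi_\alpha$ by $\phi_\alpha-\phi_+$ and $\phi'_\beta$ by $\phi'_\beta-\phi'_+$. This gives
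\[
  \Cov(\phi,\phi')=k\delta_{**}(\phi_*-\phi_+)(\phi'_*-\phi'_+)+\Ot(\eps^2\Delta^2).
\]
The proposition follows, since $mkp^2/n=\mu p$.
\end{proof}

Fix $\zeta$ and the class sizes of $\zeta'$, and choose $\zeta'$ uniformly.
Each $n\nu_{\alpha\beta}$ is then hypergeometric.
By \cite[Theorem 4]{Hoe63}, its moment generating function is at most that of the corresponding binomial variable. Consequently, for $t\geq0$,
\[
  \Pr\bigl[\sqrt n\,|\delta_{\alpha\beta}|\geq t\bigr]\leq2e^{-2t^2},\qquad
  \E e^{tn\delta_{**}}\leq\exp\Bigl(\frac{ss'}n(e^t-1-t)\Bigr).
\]
By the first bound, $e^{o(n\Delta^2)}\to1$ in $L^2$.
By \eqref{eq:scales} and \eqref{eq:s}, the second bound is $e^{\sigma^2}+o(1)$ for $t=\tau$, and $O(1)$ for $t=2\tau$.
The Cauchy--Schwarz inequality, with Propositions \ref{prop:first} and \ref{prop:pair}, now yields
\begin{equation}\label{eq:central}
  \sum_{\zeta,\zeta'\text{ typical},\ |\rho|\leq\eta}P(\zeta,\zeta')\leq4e^{2A+\sigma^2}+o(1).
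\end{equation}

\subsection{Tails}

\begin{observation}\label{obs:near}
If $\zeta,\zeta'\in\G$ and $|\rho|>1-1/(10k)$, then $\zeta'=\pm\zeta$.
\end{observation}

\begin{proof}
We may assume that $\rho>0$. Then the patterns differ on at most $n/(20k)+s+s'\leq n/(10k)$ vertices.
Let $S$ be the set of vertices that are colored in $\zeta$ and have a different symbol in $\zeta'$.
An edge that supports some $v\in S$ in $\zeta$ and meets $S$ only in $v$ would be forbidden in $\zeta'$.
So $S$ is closed in $\zeta$, and hence empty. The same holds with the roles exchanged, so $\zeta=\zeta'$.
\end{proof}

\begin{observation}\label{obs:middle}
The expected number of pairs of typical covers with $\eta\leq|\rho|\leq1-1/(10k)$ is $o(1)$.
\end{observation}

\begin{proof}
Let $I(\rho)=\ln2-h(\frac{1+\rho}2)\geq\rho^2/2$ and $q=(\frac{1+|\rho|}2)^k$.
At most $4^ne^{-nI(\rho)}$ pairs of colorings have overlap $\rho$.
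By \eqref{eq:s} and $\ln n=O(k)$, each coloring equals $\bar\zeta$ for at most $e^{\Ot(n\eps)}$ typical $\zeta$.
We have $\Pr[\Mon(\zeta)]\geq p(1-\Ot(\eps))$.
The classes of $\bar\zeta$ and $\bar\zeta'$ intersect in four sets of sizes $n(\frac{1\pm\rho}4+o(1/k))$, so $\Pr[\Mon(\zeta)\cap\Mon(\zeta')]\leq(1+o(1))p(q+\eps)$.
Since a cover has no monochromatic edge, the expected number of pairs with overlap $\rho$ is at most
\[
  \exp\Bigl(-n\bigl[I(\rho)-(\ln2+o(1))q-\Ot(\eps+1/n)\bigr]\Bigr).
\]
If $|\rho|\leq1/k$, then $q\leq e\eps$.
If $1/k\leq|\rho|\leq1-k^{-1/2}$, then $q\leq e^{-\sqrt k/2}=o(\rho^2)$.
In the remaining range, $I(\rho)=\ln2-o(1)$ and $q\leq e^{-1/20}$.
In each case the bracket is at least $\eta^2/4$, and $(n+1)e^{-\eta^2n/4}=o(1)$.
\end{proof}

There are $4N(N-1)$ ordered pairs in $\G$ with $\zeta'\neq\pm\zeta$. So \eqref{eq:central} and the last two observations prove (iii).
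They also show that a.a.s.\ all these pairs are central.
For a central pair, any extensions satisfy $\Pr[\Mon(\chi)\cap\Mon(\chi')]=O(\eps^2)$.
The other part of (ii) holds for every typical pattern.

\subsection{Degrees}

It remains to prove (iv). We now have $\sigma>0$, so $n^{-1/2}=\Ot(\eps^2)$.
Let $D=mk/n=\mu/p$ be the mean degree, and let $x_i=\one_{e_i}-(k/n)\one\in\mathbb R^V$. Define
\[
  Q=\sum_{i<l}\langle x_i,x_l\rangle=\sum_{v\in V}\binom{\deg v}2-\binom m2\frac{k^2}n,\qquad
  \omega=D\sqrt{n/2},\qquad\xi=-Q/\omega .
\]
By \eqref{eq:scales}, $n\eps\mu^2/4\sim\sigma\omega$.

We use the following theorem of Hall \cite[Theorem 1]{Hall84}.
Let $x_1,\dots,x_m$ be independent and identically distributed, and let $K$ be a symmetric kernel, which may depend on $m$, with $\E[K(x_1,x_2)\mid x_1]=0$. Put $K_2(x,x')=\E[K(x_1,x)K(x_1,x')]$.
If $\E K_2^2+m^{-1}\E K^4=o((\E K^2)^2)$, then $\sum_{i<l}K(x_i,x_l)$ is asymptotically normal with mean zero and variance $\frac12m^2\E K^2$.

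In our case $K$ is the scalar product.
The covariance matrix of $x_1$ is $(1+o(1))k/n$ times the projection onto $\one^\perp$.
So $\E K^2\sim k^2/n$ and $\E K_2^2=(\E K^2)^2/(n-1)$. Also $K=|e_1\cap e_2|-k^2/n$, so $\E K^4=O(k^2/n)$.
Hence $\xi\to Z$ in distribution.
The second half of (iv) follows by summing the next statement over typical patterns, using Proposition \ref{prop:first} and Observation \ref{obs:good}.

\begin{prop}
In the planted model, $\xi\to Z+\sigma$ in distribution.
\end{prop}

\begin{proof}
Let $\bar c_v=\mu_v+\Ot(\eps)$ be the mean of $c_v$ under the product law of Observation \ref{obs:poisson}.
With $q=1/(1-e^{-t\mu_v})$, the variance of $c_v$ minus its mean equals $(t\mu_v)^2q(1-q)\sim-\mu^2\eps$.
So, by Chebyshev's inequality, a.a.s.
\begin{equation}\label{eq:heads}
  \sum_{v:\,\zeta(v)=\alpha}(c_v-\bar c_v)=\Ot(\sqrt n)\quad(\alpha=\pm),\qquad
  \sum_v\bigl((c_v-\bar c_v)^2-c_v\bigr)\sim-n\eps\mu^2 .
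\end{equation}
Condition on heads that satisfy \eqref{eq:heads}.
Write $x_i=b_i+\tilde x_i$, where $b_i$ is the conditional mean, and let $b=\sum_ib_i$. Then
\begin{equation}\label{eq:Q}
  Q=\frac12\Bigl(|b|^2-\sum_i|b_i|^2\Bigr)+\sum_i\langle\tilde x_i,b-b_i\rangle+\sum_{i<l}\langle\tilde x_i,\tilde x_l\rangle .
\end{equation}

\emph{The constant term.}
The conditional mean degree of a vertex $v$ is
\[
  D+b(v)=\sum_uc_u\Pr[v\in e\mid C_u]+\Bigl(m-\sum_uc_u\Bigr)\pi_v,
\]
where $\pi_v=(k/n)(1+\Ot(\eps))$ is the probability that a headless edge contains $v$.
If every $c_u$ is replaced by $\mu_u$, the right side becomes
\[
  m\Pr[v\in e\mid e\notin F]=D\,\frac{1-\Pr[F\mid v\in e]}{a}=D-\mu\,\one[\zeta(v)=*]+\Ot(\eps).
\]
By \eqref{eq:heads}, the sum of $c_u-\mu_u$ over each color class is $\Ot(n\eps)$.
Hence $b(v)=c_v-\bar c_v+\Ot(\eps)$ for colored $v$, and $b(v)=-\mu+\Ot(\eps)$ for stars. The error terms depend on $v$ only through $\zeta(v)$.
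Using \eqref{eq:heads} once more, we get
\[
  |b|^2=\sum_v(c_v-\bar c_v)^2+s\mu^2+\Ot(n\eps^2).
\]
Further, $|b_i|^2$ is $1+O(k^2/n)$ for an edge with a head, and $\Ot(\eps^2/n)$ for a headless one. So $\sum_i|b_i|^2=\sum_vc_v+\Ot(1)$.
Since $s\sim n\eps/2$, the first term of \eqref{eq:Q} equals
\[
  -(1+o(1))\,n\eps\mu^2/4=-(\sigma+o(1))\,\omega .
\]

\emph{The linear term.}
Every $\tilde x_i$ has a covariance matrix of operator norm $O(k/n)$.
Indeed, an edge with a head is uniform within a color class apart from that head, and a headless edge is a uniform edge conditioned on an event of probability $1-o(1)$.
As $|b-b_i|^2=\Ot(n)$, the second term of \eqref{eq:Q} has mean zero and variance $\Ot(m)=o(\omega^2)$.

\emph{The quadratic term.}
Independently for each $i$, couple $e_i$ with a uniform $k$-set $e_i^0$, in such a way that $\Pr[e_i\neq e_i^0]=\Ot(\eps)$ for headless edges.
Let $x_i^0$ be the centered indicator of $e_i^0$, and let $z_i=\tilde x_i-x_i^0$. Then
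\[
  \sum_i\E|z_i|^2\leq2k\sum_i\Pr[e_i\neq e_i^0]=\Ot(n).
\]
The differences $\langle\tilde x_i,\tilde x_l\rangle-\langle x_i^0,x_l^0\rangle=\langle z_i,\tilde x_l\rangle+\langle x_i^0,z_l\rangle$ are centered and pairwise uncorrelated.
Their second moments are $O(k/n)(\E|z_i|^2+\E|z_l|^2)$, so their sum has variance $\Ot(m)=o(\omega^2)$.
Finally, $\omega^{-1}\sum_{i<l}\langle x_i^0,x_l^0\rangle\to Z$ by Hall's theorem, as above.

Altogether $Q/\omega\to Z-\sigma$, which proves the claim.
\end{proof}

This completes the proof of Proposition \ref{prop:structure}, and with it the proof of Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:all}}

Fix $0<\delta<1$.
If $mp\geq(1+\delta)n\ln2$, then by \eqref{eq:pj} the expected number of proper colorings is at most $2^ne^{-mp}=o(1)$.

Now let $mp\leq(1-\delta)n\ln2$, and let $X$ count the proper equitable colorings.
Put $\psi(\rho)=\eps\bigl((1+\rho)^k+(1-\rho)^k-2\bigr)$.
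A uniform edge is monochromatic in both of two equitable colorings with overlap $\rho$ with probability at most $p(\psi(\rho)+2\eps)$.
Since $mp(2\eps-p)=O(k^2\eps)$, we get
\[
  \frac{\E X^2}{(\E X)^2}\leq\E\exp\Bigl(\frac{mp\,(\psi(\rho)+2\eps-p)}{(1-p)^2}\Bigr)\leq(1+o(1))\,\E\,2^{(1-\delta/2)n\psi(\rho)},
\]
where $\rho$ is the overlap of two independent uniform equitable colorings.

The ratio $\psi(\rho)/\rho^2$ increases with $|\rho|$, and it is $o(1)$ at $\rho_0=1-k^{-1/2}$.
As $\sqrt n\rho$ has uniformly subgaussian tails, the range $|\rho|\leq\rho_0$ contributes at most $1+o(1)$.
The range $|\rho|>\rho_0$ has probability $2^{-n+o(n)}$, and $\psi\leq1$, so it contributes $o(1)$.
Therefore $\Pr[X>0]\geq(\E X)^2/\E X^2\to1$. \qed

\begin{thebibliography}{99}

\bibitem{AM02} D.~Achlioptas and C.~Moore, \emph{On the 2-colorability of random hypergraphs}, Proc. RANDOM 2002, 78--90.

\bibitem{BZ04} A.~Braunstein and R.~Zecchina, \emph{Survey propagation as local equilibrium equations}, J. Stat. Mech. (2004), P06007.

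\bibitem{Car26} G.~Carenini, \emph{A polynomial scaling window for random $k$-SAT and a proof of the satisfiability conjecture}, ECCC TR26-229 (2026).

\bibitem{CF08} A.~Coja-Oghlan and A.~Frieze, \emph{Random $k$-SAT: the limiting probability for satisfiability for moderately growing $k$}, Electron. J. Combin. 15 (2008), N2.

\bibitem{CP12} A.~Coja-Oghlan and K.~Panagiotou, \emph{Catching the $k$-NAESAT threshold}, Proc. STOC 2012, 899--908.

\bibitem{CP16} A.~Coja-Oghlan and K.~Panagiotou, \emph{The asymptotic $k$-SAT threshold}, Adv. Math. 288 (2016), 985--1068.

\bibitem{CZ12} A.~Coja-Oghlan and L.~Zdeborov\'a, \emph{The condensation transition in random hypergraph 2-coloring}, Proc. SODA 2012, 241--250.

\bibitem{DSS16} J.~Ding, A.~Sly and N.~Sun, \emph{Satisfiability threshold for random regular NAE-SAT}, Comm. Math. Phys. 341 (2016), 435--489.

\bibitem{Dob96} R.~L.~Dobrushin, \emph{Estimates of semi-invariants for the Ising model at low temperatures}, Amer. Math. Soc. Transl. Ser. 2, 177 (1996), 59--81.

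\bibitem{DKS} L.~Duraj, J.~Kozik and D.~Shabanov, \emph{Random hypergraphs and property B}, arXiv:2102.12968 (2021).

\bibitem{Erd64} P.~Erd\H{o}s, \emph{On a combinatorial problem. II}, Acta Math. Acad. Sci. Hungar. 15 (1964), 445--447.

\bibitem{FW05} A.~Frieze and N.~Wormald, \emph{Random $k$-SAT: a tight threshold for moderately growing $k$}, Combinatorica 25 (2005), 297--305.

\bibitem{Hall84} P.~Hall, \emph{Central limit theorem for integrated square error of multivariate nonparametric density estimators}, J. Multivariate Anal. 14 (1984), 1--16.

\bibitem{Hoe63} W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. 58 (1963), 13--30.

\bibitem{JS98} P.~Jacquet and W.~Szpankowski, \emph{Analytical depoissonization and its applications}, Theoret. Comput. Sci. 201 (1998), 1--62.

\bibitem{Jan95} S.~Janson, \emph{Random regular graphs: asymptotic distributions and contiguity}, Combin. Probab. Comput. 4 (1995), 369--405.

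\bibitem{LGX12} J.~Liu, Z.~Gao and K.~Xu, \emph{A note on random $k$-SAT for moderately growing $k$}, Electron. J. Combin. 19(1) (2012), P24.

\bibitem{LZ26} J.~Liu and C.~Zhao, \emph{Solution independence and Poisson limits in random $K$-SAT with growing width}, arXiv:2611.36117 (2026).

\bibitem{MMW07} E.~Maneva, E.~Mossel and M.~Wainwright, \emph{A new look at survey propagation and its generalizations}, J. ACM 54 (2007), Article 17.

\bibitem{OAI26} OpenAI, \emph{Variance of the random $k$-SAT hitting time} and \emph{Linear variance of the random 3-SAT hitting time}, preprints, github.com/openai/math (2026).

\bibitem{RS00} J.~Radhakrishnan and A.~Srinivasan, \emph{Improved bounds and algorithms for hypergraph 2-coloring}, Random Structures Algorithms 16 (2000), 4--32.

\bibitem{RW92} R.~Robinson and N.~Wormald, \emph{Almost all cubic graphs are Hamiltonian}, Random Structures Algorithms 3 (1992), 117--125.

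\bibitem{RK26} G.~Ryn and J.~Kozik, \emph{Property B for random non-uniform hypergraphs}, arXiv:2610.07379 (2026).

\bibitem{Wil02} D.~B.~Wilson, \emph{On the critical exponents of random $k$-SAT}, Random Structures Algorithms 21 (2002), 182--195.

\bibitem{Zak26} P.~Zakharov, \emph{Threshold existence for random NAE-$k$-SAT and random hypergraph 2-colourability}, arXiv:2611.01338 (2026).

\end{thebibliography}

\end{document}
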